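\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Co}{\mathsf C}
\newcommand{\LL}{\mathsf L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Krull monoids with finitely generated class group]
{On the catenary degree of Krull monoids \\ with finitely generated class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

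\begin{abstract}
Consider a Krull monoid $H$ whose class group $G$ is finitely generated, together
with the set $G_P$ of those classes that contain a prime divisor. We prove that
the catenary degree of $H$ is finite if and only if its set of distances is
finite, and we characterize this property by an explicit geometric condition on
$G_P$. The property follows from local tameness. In contrast to the infinite
cyclic case, it implies neither local tameness nor finite elasticity.
\end{abstract}

\maketitle

\section{Introduction}

In a Krull monoid, for instance in the multiplicative monoid of a normal
noetherian domain, every non-unit is a product of atoms, usually in many ways. Two
basic invariants measure how far apart these factorizations lie. The catenary
degree is finite when any two factorizations of an element can be transformed into
each other by steps that each replace a uniformly bounded number of atoms. The set
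of distances is finite when the gaps in all sets of lengths are uniformly bounded.
The first property implies the second. Both depend only on the class group $G$ and
on the set $G_P\subset G$ of classes that contain prime divisors. Both hold if
$G_P$ is finite, and both fail if $G_P=G$ is infinite (see \cite{GHK}). The
problem is to find the dividing line in terms of $G_P$.

For $G=\Z$ it was found by Baginski, Chapman, Rodriguez, Schaeffer and She
\cite{BCRSS}: each of the two properties holds precisely when $G_P$ is bounded
from above or from below. Anderson, Chapman and Smith \cite{ACS} had shown that
the same condition characterizes finite elasticity. Geroldinger, Grynkiewicz,
Schaeffer and Schmid \cite[Theorem 4.2]{GGSS} added local tameness and several
further properties to these equivalences. For finitely generated class groups of
any rank, finite elasticity was characterized in Grynkiewicz's monograph
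\cite{Gr}, which also proves that finite elasticity is \emph{sufficient} for the
catenary degree and the set of distances to be finite. To our knowledge, no
necessary and sufficient condition for either of these two properties was known in
rank greater than one, nor was it known whether they are equivalent.

This paper settles both questions for all finitely generated class groups. The
main result is Theorem \ref{main}. It says that the two properties are equivalent,
and that they hold if and only if $G_P$ satisfies a one-sided boundedness
condition in the span of each of its minimal positively dependent subsets. It
follows that every locally tame Krull monoid with finitely generated class group
has finite catenary degree, and we also obtain a new proof that finite elasticity
is sufficient (Corollary \ref{cor}). Both converses fail already for $G=\Z^2$
(Example \ref{ex}).

Section \ref{2} fixes the notation. In Section \ref{3} we state and discuss the
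theorem and prove its geometric part. Sections \ref{4} and \ref{5} construct the
chains of factorizations. The difficulty caused by infinite elasticity is dealt
with in Section \ref{5}, by an argument based on Brouwer's fixed point theorem.

\section{Preliminaries}\label{2}

We follow the conventions of \cite{GHK}. In particular, $\N$ is the set of
positive integers, $\N_0=\N\cup\{0\}$, and $\Fc(P)$ is the free abelian monoid
with basis $P$. For a subset $X$ of an abelian group, $[X]$ and $\langle X\rangle$
are the submonoid and the subgroup generated by $X$.

\smallskip\noindent{\bf Factorizations.}
Let $H$ be an atomic commutative cancellative monoid and $a\in H$. We write
$\mathsf Z(a)$ for the set of factorizations of $a$, taken up to order and
associates, and $\LL(a)$ for the set of their lengths $|z|$. The \emph{set of
distances} $\Delta(H)$ consists of all differences of consecutive elements of the
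sets $\LL(a)$. The \emph{elasticity} $\rho(H)$ is the supremum of
$\sup\LL(a)/\min\LL(a)$ over all non-units $a$.

The distance $\mathsf d(z,z')$ of two factorizations is the larger of the two
lengths left after common atoms have been cancelled. An \emph{$N$-chain} is a
finite list of factorizations of one element in which consecutive members have
distance at most $N$. The \emph{catenary degree} $\mathsf c(H)$ is the least
$N\in\N_0\cup\{\infty\}$ such that any two factorizations of any element are
joined by an $N$-chain. Since $\bigl||z|-|z'|\bigr|\le\mathsf d(z,z')$, every
element of $\Delta(H)$ is at most $\mathsf c(H)$. The monoid is \emph{locally
tame} if for each atom $u$ there is a $t\in\N$ such that every factorization of a
multiple $a$ of $u$ is within distance $t$ of a factorization of $a$ containing
$u$.

\smallskip\noindent{\bf Krull monoids and zero-sum sequences.}
Let $H$ be a Krull monoid and $\varphi\colon H\to\Fc(P)$ a cofinal divisor
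homomorphism, for example a divisor theory. Its class group $G$ is the quotient of
the free abelian group on $P$ by the subgroup generated by $\varphi(H)$. The image
$G_P$ of $P$ in $G$ satisfies $[G_P]=G$.

For $G_0\subset G$, the elements of $\Fc(G_0)$ are called \emph{sequences} over
$G_0$, and those with sum zero form the monoid $\B(G_0)$. The following reduction
is standard; see \cite[Section 3.4, in particular Theorem 3.4.10]{GHK}.

\begin{lemma}\label{transfer}
The monoids $H$ and $\B(G_P)$ have the same sets of lengths, and
$\mathsf c(H)\le\max\{\mathsf c(\B(G_P)),2\}$. If $H$ is locally tame, then so is
$\B(G_P)$.
\end{lemma}

\noindent{\bf Cones and circuits.}
From now on $G=\Z^d\oplus T$ with a finite group $T$. We write
$\overline g\in\Z^d\subset\R^d$ for the projection of $g\in G$. For $X\subset G$,
let $\R X$ be the subspace and $\Co(X)$ the convex cone generated by
$\overline X$.

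A \emph{relation} on a finite family $(z_i)$ of elements of $G$ is a real vector
$(\lambda_i)$ with $\sum\lambda_i\overline{z_i}=0$. A nonempty family is a
\emph{circuit} if it has a relation with all $\lambda_i>0$ and no proper subfamily
has a nonzero relation. This relation is unique up to a scalar, and a suitable
multiple of it is integral and holds in $G$. The members of a circuit are
distinct, so we may regard it as a set. Deleting any one of them leaves a basis of
the span.

A nonzero nonnegative relation with minimal support is supported on a circuit. By
subtracting such relations one after another, we see that
\begin{equation}\label{dec}
\begin{gathered}
\text{a nonnegative relation on a family of size $n$ is a sum of}\\
\text{at most $n$ nonnegative relations supported on circuits.}
\end{gathered}
\end{equation}

We use the cone version of B\'ar\'any's colorful Carath\'eodory theorem \cite{Ba}:
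if a vector of $\R^n$ lies in the cone generated by each of $n$ nonempty sets,
then one can choose one element from each set so that the vector lies in the cone
generated by the chosen elements. For linear programming duality and Motzkin's
transposition theorem we refer to \cite{Sch}.

A partially ordered set is \emph{well-quasi-ordered} if every infinite sequence
$(x_n)$ in it has $x_m\le x_n$ for some $m<n$. This property passes to subsets, to
finite products and to order preserving images. It implies that there are only
finitely many minimal elements and that every element lies above one of them. For
$\N_0^q$ this is Dickson's lemma.

\section{Conditions Equivalent to the Finiteness of the Catenary Degree}\label{3}

\begin{theorem}\label{main}
Suppose that the Krull monoid $H$ has a cofinal divisor homomorphism
$H\to\Fc(P)$ whose class group $G$ is finitely generated, and let $G_P$ be the
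image of $P$ in $G$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\mathsf c(H)<\infty$.
\item[(b)] $\Delta(H)$ is finite.
\item[(c)] Every circuit $Z\subset G_P$ has an element $z$ such that the
coordinates of the vectors in $\overline{G_P}\cap\R Z$, with respect to the basis
$\overline{Z\setminus\{z\}}$ of $\R Z$, are bounded from above.
\item[(d)] There are finite sets $A,K\subset G$ such that $G_P\subset A+[K]$ and,
for all $X\subset A$ and all $k_1,\dots,k_s\in K$ (repetition allowed),
\begin{equation}\label{star}
k_1+\dots+k_s\in-[X]\quad\text{implies}\quad k_1,\dots,k_s\in-[X].
\end{equation}
\end{enumerate}
\end{theorem}

For $G=\Z$, the circuits are $\{0\}$ and the pairs of integers of opposite sign.
Thus (c) says that $G_P$ is bounded on one side, which is the condition in
\cite{BCRSS,GGSS}. In general, the bound in (c) may depend on $Z$, and nothing is
assumed about how different circuits interact. Since (c) involves only
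$\overline{G_P}$, the torsion subgroup has no influence on (a) and (b). Condition
(d) provides a finite amount of data from which chains of factorizations can be
built.

\begin{corollary}\label{cor}
Let $H$ be as in Theorem \ref{main}. If $H$ is locally tame, or if
$\rho(H)<\infty$, then $\mathsf c(H)<\infty$.
\end{corollary}

The statement on the elasticity is due to Grynkiewicz \cite{Gr}. For $G=\Z$, both
hypotheses are equivalent to the conclusion \cite[Theorem 4.2]{GGSS}. This is no
longer so in rank two.

\begin{example}\label{ex}
Let
\[
G_0=\{(n,-1),\,(-1,n),\,(-2,n)\mid n\in\N_0\}\cup\{(1,0)\}\subset\Z^2 .
\]
As $[G_0]=\Z^2$, there is a Krull monoid with class group $\Z^2$ and $G_P=G_0$
\cite[Theorem 2.5.4]{GHK}. We claim that its catenary degree is finite, although
its elasticity is infinite and it is not locally tame.

To check (d), take $K=\{(2,0),(0,2)\}$ and let $A$ consist of $(1,0)$ and the
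elements with $n\le1$. Let $X\subset A$, $s\ge1$ and
$w=-(k_1+\dots+k_s)\in[X]$. If $w$ is a positive multiple of an element of $X$,
that element is $(-1,0)$, $(-2,0)$ or $(0,-1)$, and \eqref{star} is clear.
Otherwise $w$ is a positive combination of two independent elements of $X$. These
have the form $u=(-a,y)$ and $v=(x,-1)$ with $0\le xy<a\le2$. Since
$u+yv=(xy-a,0)$ and $xu+av=(0,xy-a)$, we get $K\subset-[X]$.

For $n\ge2$ consider the zero-sum sequences
\[
U_n=(2n-1,-1)(1,0)(-2,1)^n(0,-1)^{n-1},\qquad
V_n=(-1,n)(1,0)(2,-1)^n(-2,0)^n .
\]
Both are atoms, because the two terms with odd first coordinate cannot be
separated and the other terms have no zero-sum. The atom $U=(1,0)^2(-2,0)$ divides
$U_nV_n$. In a factorization of $U^{-1}U_nV_n$, the two terms with odd first
coordinate lie in the same atom. Evaluating $x+2y$ shows that every other atom is
$(2,-1)(-2,1)$, which must therefore occur $n$ times. So $2\in\LL(U_nV_n)$, while
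the only factorization of $U_nV_n$ containing $U$ has length $n+2$.
\end{example}

In the rest of this section we prove (b) $\Rightarrow$ (c) $\Rightarrow$ (d). The
proof of the theorem is completed at the end of Section \ref{5}. We first
construct large gaps; for the rank one case compare \cite[Lemma 4.7]{GGSS}.

\begin{proposition}\label{gap}
If $G_P$ violates {\rm(c)}, then $\B(G_P)$ has an infinite set of distances, has
infinite elasticity, and is not locally tame.
\end{proposition}

\begin{proof}
Let $Z=\{z_0,\dots,z_r\}$ be a circuit for which (c) fails. The integral relations
on $Z$ that hold in $G$ form a cyclic group. Hence $\B(Z)$ has a single atom $U$,
and two sequences over $Z$ with the same sum differ by a power of $U$. The group
$\langle Z\rangle=[Z]$ has finite index, say $m$, in
$\{g\in G\mid\overline g\in\R Z\}$.

Fix $i$. One of the coordinate functions $\xi$ of the basis
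$\overline{Z\setminus\{z_i\}}$ is unbounded from above on
$\overline{G_P}\cap\R Z$. Choose $g\in G_P$ with $\overline g\in\R Z$ and
$\xi(\overline g)$ large. There is an atom $U_i=g^sR$ with $1\le s\le m$ and
$R\in\Fc(Z)$. The only element of $Z$ on which $\xi$ is negative is $z_i$, so
$z_i$ occurs in $R$ at least $\xi(\overline g)/|\xi(\overline{z_i})|$ times. Given
$n\in\N$, we can therefore arrange that $U^n$ divides $B_n=U_0\cdots U_r$. Then
$\min\LL(B_n)\le r+1$ and $\max\LL(B_n)\ge n$.

An atom other than $U$ is determined by its terms outside $Z$, and $B_n$ has at
most $(r+1)m$ such terms. Thus $|\mathsf Z(B_n)|$ is bounded independently of $n$.
The first two assertions follow.

Suppose that $\B(G_P)$ is locally tame, with constant $t$ for the atom $U$. A
factorization of $B_n$ of length less than $n$ has the form $U^ey$, where $e<n$
and $U$ does not occur in $y$. Since $U$ divides the product of $y$, there is a
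factorization of $B_n$ that contains $U$ more than $e$ times and is longer by at
most $t$. Starting from length $r+1$, we obtain at least $(n-r-1)/t$ distinct
factorizations of $B_n$. This is impossible for large $n$.
\end{proof}

For the remainder of the section we assume (c) and put $Y=\overline{G_P}$. Then
$\Co(Y)=\R^d$, and every circuit in $Y$ is the image of a circuit in $G_P$.
Following \cite{Gr}, we say that $Y$ is \emph{bound to} $C\subset\R^d$ if
$\sup_{y\in Y}\dist(y,C)<\infty$. Being bound to a cone $-\Co(X)$, and
well-quasi-ordering, are also themes of the theory of finitary sets in \cite{Gr}.
Our arguments do not depend on that theory.

\begin{lemma}\label{triangular}
For $n\in\N$, let $Z_n=(z_{0,n},\dots,z_{r,n})$ be a circuit in $Y$ with positive
relation $(\lambda_{i,n})_i$. After passing to an infinite subsequence, we have
\[
z_{i,n}\in z_{i,1}-\Co(\{z_{j,1}\mid j\succ i\})\qquad\text{for all $i$ and $n$},
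\]
where $j\succ i$ means that $\lambda_{j,n}/\lambda_{i,n}\to\infty$.
\end{lemma}

\begin{proof}
Call an infinite sequence $(y_n)$ in $\Z^d$ \emph{generic} if every affine
subspace that contains $y_n$ for infinitely many $n$ contains all $y_n$. Every
infinite sequence has a generic subsequence, as one sees by taking such a subspace
of least dimension. Subsequences of generic sequences are generic. On a generic
sequence, a rational linear form is either constant or tends to infinity in
absolute value. We may assume that $(z_{i,n})_n$ is generic for each $i$.

\smallskip
1. Suppose first that $\R Z_n$ does not depend on $n$. Apply (c) to $Z_1$, say
with $z=z_{0,1}$, and write
\[
z_{i,n}=z_{i,1}-\sum_{j=1}^r\mu_{j,i,n}z_{j,1}.
\]
For fixed $i$ and $j$, the numbers $\mu_{j,i,n}$ are bounded from below and vanish
for $n=1$. So they are all zero or tend to $+\infty$. After discarding finitely
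many $n>1$, all of them are nonnegative. The coordinates of $z_{0,1}$ are
negative, so the $j$-th coordinate of $\sum_i\lambda_{i,n}z_{i,n}=0$ gives
$\lambda_{j,n}\ge\sum_i\lambda_{i,n}\mu_{j,i,n}$. Hence $\mu_{j,i,n}\to\infty$
implies $j\succ i$, as required.

\smallskip
2. We now show that $\R Z_n$ cannot depend on $n$. Put $E=\bigcap_n\R Z_n$, and
let $J$ be the set of all $i$ such that $z_{i,n}$ is not constant modulo $E$. If
$i\notin J$, then $z_{i,1}$ lies in every $\R Z_n$, whence $z_{i,n}\in E$ for all
$n$. So it suffices to prove $J=\emptyset$.

Assume $J\ne\emptyset$, and put $\varepsilon_i=1$ for $i\in J$ and
$\varepsilon_i=0$ otherwise. For each $n$, the vector $(0,1)\in\R^d\times\R$ lies
in the cone generated by the vectors $(z_{i,n},\varepsilon_i)$. By the colorful
Carath\'eodory theorem and \eqref{dec}, for all $n_0<\dots<n_d$ there are a set
$I\subset\{0,\dots,d\}$ and indices $i_s$ $(s\in I)$, at least one of them in $J$,
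such that $(z_{i_s,n_s})_{s\in I}$ is a circuit. By Ramsey's theorem, after
passing to a subsequence (and keeping $E$ and $J$), the same $I$ and $(i_s)$ work
for all $n_0<\dots<n_d$.

The span of a circuit is generated by all but any one of its members. Hence the
span of $(z_{i_s,n_s})_{s\in I}$ is unchanged when one entry of $(n_0,\dots,n_d)$
is changed. Any two increasing tuples are connected by such changes. So part 1
applies to the circuits $(z_{i_s,n+s})_{s\in I}$, $n\in\N$. Among the $s\in I$
with $i_s\in J$, choose one that is maximal for the resulting order $\succ$. Then
infinitely many of the vectors $z_{i_s,n+s}$ lie in one coset of $E$. Since the
original sequence $(z_{i_s,n})_n$ is generic, this contradicts $i_s\in J$.
\end{proof}

A proper subset $X$ of a circuit $Z\subset Y$ is called an \emph{upper part} if,
in the positive relation on $Z$, no element of $Z\setminus X$ has a larger
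coefficient than an element of $X$.

\begin{lemma}\label{wqo}
As $X$ ranges over all upper parts, the cones $\Co(X)$ are well-quasi-ordered by
inclusion, and only finitely many groups $\langle X\rangle$ occur.
\end{lemma}

\begin{proof}
Let $X_n\subset Z_n$ be upper parts for $n\in\N$. Passing to a subsequence, we may
assume that the $Z_n$ satisfy the conclusion of Lemma \ref{triangular} and that
$X_n=\{z_{i,n}\mid i\in I\}$ with a fixed set $I$. If $i\in I$ and $j\succ i$,
then $j\in I$. Regarding $X_n$ as a matrix of column vectors, we get
$X_n=X_1(1-Q_n)$ with a nonnegative nilpotent matrix $Q_n$. Thus
$X_1=X_n(1+Q_n+Q_n^2+\cdots)$, and so $\Co(X_1)\subset\Co(X_n)$. Moreover
$\det(1-Q_n)=1$, so all $\langle X_n\rangle$ are subgroups of the same finite
index in $\Z^d\cap\R X_1$. Hence they cannot be pairwise distinct.
\end{proof}

\begin{lemma}\label{cover}
If $X_1,\dots,X_s\subset Y$ are finite and
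$\Co(X_1)\cup\dots\cup\Co(X_s)=\R^d$, then $Y$ is bound to $-\Co(X_j)$ for some
$j$.
\end{lemma}

\begin{proof}
Otherwise there are $y_{j,n}\in Y$ with $\dist(y_{j,n},-\Co(X_j))\to\infty$ for
each $j$. We may assume that $y_{1,n}+\dots+y_{s,n}\in-\Co(X_1)$ for all $n$. This
gives a nonnegative relation on the family formed by $y_{1,n},\dots,y_{s,n}$ and
$X_1$, with coefficient $1$ at each $y_{j,n}$. By \eqref{dec}, there is a
nonnegative relation supported on a circuit whose coefficient is at least
$1/(s+|X_1|)$ at $y_{1,n}$ and at most $1$ at each $y_{j,n}$. We may assume that
these circuits use the same positions of the family for all $n$. By Lemma
\ref{triangular}, infinitely many $y_{1,n}$ lie in one translate of $-\Co(X_1)$, a
contradiction.
\end{proof}

\begin{proposition}\label{ctod}
Condition {\rm(c)} implies condition {\rm(d)}.
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the set of all linearly independent $X\subset Y$ that are
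minimal with the property that $Y$ is bound to $-\Co(X)$. By Carath\'eodory's
theorem and Lemma \ref{cover}, $\mathcal X$ is nonempty.

\smallskip
1. Every $X\in\mathcal X$ is a union of at most $d$ upper parts. To see this, note
that $Y\subset F-[X]$ for a finite set $F$, and fix such a representation of each
$y\in Y$. Let $x\in X$. By the minimality of $X$, the coefficient of $x$ in these
representations is unbounded. Hence there are a set $X'$ with $x\in X'\subset X$,
a vector $f$, and elements
\[
y_n=f-\sum_{u\in X'}\mu_{u,n}u\in Y\qquad\text{with $\mu_{u,n}\to\infty$ for all
$u\in X'$.}
\]
Since $\Co(Y)=\R^d$, there are a possibly empty set $X''\subset Y$, linearly
independent modulo $\R X'$, and numbers $\nu_u>0$ with
$f+\sum_{u\in X''}\nu_uu\in\R X'$. For large $n$, the element $y_n$ together with
$X'$ and $X''$ is a circuit, and $X'$ is an upper part of it.

\smallskip
2. We define $A$ and $K$. By part 1 and Lemma \ref{wqo}, the cones $\Co(X)$ with
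$X\in\mathcal X$ are well-quasi-ordered, and there is an $m_0\in\N$ such that
$m_0(\Z^d\cap\R X)\subset\langle X\rangle$ for all $X\in\mathcal X$. In
particular,
\[
\mathcal K=\bigcap_{X\in\mathcal X}-\Co(X)
\]
is the intersection of finitely many of these cones. So $\mathcal K$ is defined by
inequalities $\xi_1\ge0,\dots,\xi_q\ge0$, where the $\xi_l$ are integral linear
forms that are bounded from below on $Y$. By Gordan's lemma, the monoid
$\mathcal K\cap\Z^d$ has a finite generating set $K_0$. Put $m=m_0|T|$ and
$K=mK_0\subset G$. For $g,g'\in G$ we have $g'-g\in[K]$ if and only if
$g'-g\in m\Z^d$ and $\xi_l(\overline g)\le\xi_l(\overline{g'})$ for all $l$. As
$m\Z^d$ has finite index in $G$, Dickson's lemma yields a finite set
$A\subset G_P$ with $G_P\subset A+[K]$.

\smallskip
3. We verify \eqref{star}. Let $X\subset A$ and $u_1,\dots,u_s\in K_0$ with
$u_1+\dots+u_s\in-\Co(X)$. Choose a finite set $Y_0$ with
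$\overline X\subset Y_0\subset Y$ and $\Co(Y_0)=\R^d$. Put $w(y)=0$ for
$y\in\overline X$ and $w(y)=1$ for the other $y\in Y_0$. Given $v\in\R^d$,
minimize $\sum\lambda_yw(y)$ over all representations
$v=\sum_{y\in Y_0}\lambda_yy$ with $\lambda_y\ge0$. By linear programming duality,
$v\in\Co(X')$ for a linearly independent set $X'\subset Y_0$ that admits a linear
form $\ell$ with
\[
\ell\le w\ \text{ on }Y_0\qquad\text{and}\qquad\ell=w\ \text{ on }X'.
\]
By Lemma \ref{cover}, $Y$ is bound to $-\Co(X')$ for one such $X'$. Shrinking
$X'$, we may assume $X'\in\mathcal X$.

Now $-m_0u_j\in\Co(X')\cap\langle X'\rangle=[X']$ for each $j$. Hence
$\ell(-u_j)\ge0$. On the other hand $\sum_j\ell(-u_j)\le0$, because $\ell\le0$ on
$\overline X$. So $\ell(u_j)=0$, and the representation of $-m_0u_j$ uses only
elements of $X'\cap\overline X$. Multiplying by $|T|$ gives $-mu_j\in[X]$.
\end{proof}

\section{Chains of Long Factorizations}\label{4}

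In this section and the next, we fix $G_0\subset G$ and finite sets $A,K\subset G$
that satisfy \eqref{star} and $G_0\subset A+[K]$. We may assume $0\notin K$.

Two factorizations of an element are \emph{linked} if they are joined by a finite
list of factorizations of that element in which consecutive members have a common
atom. This is the relation used to study the catenary degree in \cite{CGLPR}.

\begin{proposition}\label{long}
There is an $l\in\N$ such that, for every $B\in\B(G_0)$, any two factorizations of
$B$ of length at least $l$ are linked.
\end{proposition}

The proof needs some preparation. We regard $A$ and $K$ as disjoint alphabets and
call the elements of $\Fc(A\sqcup K)$ \emph{words}. For each circuit of the family
$A\sqcup K$ we fix a zero-sum word whose support is that circuit. If the circuit
lies in $A$, this word is called a \emph{root}. If the circuit contains some
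$k\in K$, and $X$ is its part in $A$, then \eqref{star} gives a zero-sum word $kR$
with $R\in\Fc(X)$. Its support must be the whole circuit. We choose this word and
call it a \emph{rule}. Thus a rule contains exactly one letter from $K$, exactly
once.

Let $M\in\N$ be at least the total length of all roots and rules. Rounding down
the coefficients in \eqref{dec}, we see that
\begin{equation}\label{round}
\begin{gathered}
\text{every zero-sum word is a product of roots, rules,}\\
\text{and one zero-sum word of length at most $M$.}
\end{gathered}
\end{equation}

\smallskip\noindent{\bf Diagrams.}
For each $g\in G_0$ fix a representation $g=a(g)+\sum_{k\in K}\mu_k(g)k$ with
$a(g)\in A$ and $\mu_k(g)\in\N_0$. The \emph{type} of $g$ is the pair
$(a(g),\{k\mid\mu_k(g)>0\})$. There are finitely many types. We treat the terms of
a sequence as distinct objects. A term $g$ has one \emph{head}, labelled $a(g)$,
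and for each $k\in K$ it has $\mu_k(g)$ \emph{slots} labelled $k$.

A \emph{diagram} of $B\in\B(G_0)$ is a partition of the set of all heads and slots
of $B$ into \emph{cells}, subject to two conditions. One cell, the \emph{core}, is
distinguished; it may be empty, and its labels form a zero-sum word of length at
most $2M$. The labels of every other cell form a root or a rule.

If the head of a term $h$ lies in a rule cell whose slot belongs to the term $g$,
then $g$ is the \emph{parent} of $h$. A term has at most one parent. A nonempty
set of terms is \emph{closed} if its heads and slots form a union of cells other
than the core. A closed set is a zero-sum subsequence of $B$. The minimal closed
sets are pairwise disjoint, and we call them the \emph{components} of the diagram.

\smallskip\noindent{\bf Seeds.}
A \emph{seed} in a sequence is one of the following:
\begin{itemize}
\item a set of heads whose labels form a root;
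\item a cyclic family of disjoint sets $C_1,\dots,C_q$ $(q\ge1)$ of heads and
slots, whose labels form rules with distinct letters from $K$, such that the slot
in $C_{j+1}$ belongs to a term whose head lies in $C_j$.
\end{itemize}
The \emph{terms} of a seed are those whose heads occur in it. There are at most
$M$ of them. Seeds are \emph{disjoint} if they have no common term.

For a set $\Tc$ of types, let $A(\Tc)$ be the set of its head labels. Define a
directed graph on $K$ by drawing $k\to k'$ if there are a rule $kR$ and a type
$(a,K')\in\Tc$ with $a\in\supp(R)\subset A(\Tc)$ and $k'\in K'$. We call $\Tc$
\emph{fertile} if $A(\Tc)$ contains the support of a root or this graph has a
directed cycle (possibly of length one). Otherwise $\Tc$ is \emph{sterile}.
Subsets of sterile sets are sterile. If each type of a fertile set occurs at least
$nM$ times in a sequence, then that sequence has $n$ disjoint seeds.

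\begin{lemma}\label{seeds}
Let $B\in\B(G_0)$ and $n\in\N_0$.
\begin{enumerate}
\item If all but at most $n$ terms of $B$ have their types in one sterile set,
then $\max\LL(B)\le n$.
\item If $\max\LL(B)$ is sufficiently large in terms of $n$, then $B$ has $n$
disjoint seeds.
\item Any family of disjoint seeds of $B$ is contained in a diagram whose core has
at most $M$ elements.
\item A diagram containing $n$ disjoint seeds has at least $n-2M$ components.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the set of types of an atom $U$ is fertile. By \eqref{dec},
each head label of $U$ occurs in a root or a rule all of whose letters are labels
in $U$. If this is a root for some head label, we are done. Otherwise $U$ has
slots. Let $k'$ be the label of a slot of a term $g$, and let $kR$ be such a rule
containing $a(g)$. Then $k\to k'$, and $k$ is again a slot label of $U$. Iterating
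this gives a directed cycle.

Statement 1 follows, since each atom in a factorization must contain an
exceptional term. For statement 2, note that a sufficiently long factorization
contains $nM$ atoms with the same set of types. Statement 3 follows by applying
\eqref{round} to the heads and slots not used by the seeds.

For statement 4, enlarge the set of terms of each seed by all their descendants.
The parent of a term of a seed, if there is one, is a term of the same seed. So
the $n$ enlarged sets are pairwise disjoint. Each of them is closed unless one of
its slots lies in the core, and this happens for at most $2M$ of them.
\end{proof}

\begin{lemma}\label{steps}
There is an $M_1\in\N$ with the following property. Any two diagrams of any
$B\in\B(G_0)$ are joined by a finite list of diagrams, all containing their common
non-core cells, in which each step alters only the core and at most $M_1$ other
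cells of the current diagram.
\end{lemma}

\begin{proof}
Discard the common non-core cells. The \emph{pattern} of a diagram is the pair
$(\kappa,\boldsymbol n)$, where $\kappa$ is the word of the core and the vector
$\boldsymbol n$ counts the cells for each root and each rule. Fix words
$\kappa,\kappa'$ of length at most $2M$, and consider the nonzero pairs
$(\boldsymbol n,\boldsymbol n')$ such that $(\kappa,\boldsymbol n)$ and
$(\kappa',\boldsymbol n')$ multiply to the same word. By Dickson's lemma, only
finitely many of them are minimal.

Suppose that the two patterns $(\kappa,\boldsymbol n)$ and
$(\kappa',\boldsymbol n')$ differ. Choose a minimal pair
$(\boldsymbol m,\boldsymbol m')\le(\boldsymbol n,\boldsymbol n')$. In one bounded
step, replace the core and cells counted by $\boldsymbol m$ with a core of word
$\kappa'$ and cells counted by $\boldsymbol m'$. Set the latter cells aside and
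continue with $(\kappa',\boldsymbol n-\boldsymbol m)$ and
$(\kappa',\boldsymbol n'-\boldsymbol m')$. After finitely many steps the patterns
agree. The diagrams then differ by a label preserving permutation of heads and
slots. This is a product of label preserving transpositions, and each
transposition alters at most two cells.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{long}}]
If $C$ is a proper nontrivial zero-sum subsequence of $B$, then all factorizations
in $\mathsf Z(C)\mathsf Z(C^{-1}B)$ are linked. We call their equivalence class
the class of $C$. Two such subsequences have the same class if they are disjoint.

Put $n=2M+M_1+1$. A diagram containing $n$ disjoint seeds has at least
$M_1+1\ge2$ components. They all have the same class, which we call the class of
the diagram. A step as in Lemma \ref{steps} leaves one of these components intact.
Therefore two diagrams that contain the same $n$ disjoint seeds have the same
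class.

Let $z,z'\in\mathsf Z(B)$ have length at least $l$. Choose an atom $U$ of $z$ and
an atom $U'$ of $z'$, and regard them as sets of terms of $B$. If $l$ is large
enough, Lemma \ref{seeds}.2 gives $n$ disjoint seeds in $U^{-1}B$ and $n+nM$
disjoint seeds in $U'^{-1}B$. So there are families $\Sigma$ in $U^{-1}B$ and
$\Sigma'$ in $U'^{-1}B$, of $n$ seeds each, such that all $2n$ seeds are disjoint.

By Lemma \ref{seeds}.3, there are a diagram of $U^{-1}B$ containing $\Sigma$ and a
diagram of $U$, both with cores of at most $M$ elements. Uniting the cores gives a
diagram of $B$. Each of its components equals $U$ or is disjoint from $U$, so its
class is that of $z$. Likewise, there is a diagram containing $\Sigma'$ whose
class is that of $z'$. A diagram containing $\Sigma\cup\Sigma'$ has the same class
as both. Hence $z$ and $z'$ are linked.
\end{proof}

\section{Factorizations of Intermediate Length}\label{5}

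It remains to pass from short factorizations to long ones.

\begin{proposition}\label{medium}
For every $l\in\N$ there is an $N\ge l$ such that every $B\in\B(G_0)$ with
$\min\LL(B)\le l\le\max\LL(B)$ has a factorization $z$ with $l\le|z|\le N$.
\end{proposition}

This is obvious if the elasticity is finite. In general, we want to split off new
factors by rearranging a bounded number of cells. But a term that is moved takes
all its descendants with it, and these may form an unbounded number of zero-sums
in their new place. We will show that some combination of rearrangements avoids
this in all factors at once.

\smallskip\noindent{\bf Reduction to finite data.}
Assume that Proposition \ref{medium} fails for $l$. Then there are an $s\le l$
and products of atoms $B_n=U_{1,n}\cdots U_{s,n}$ with $\max\LL(B_n)\ge l$ and
\begin{equation}\label{bad}
\min\{m\in\LL(B_n)\mid m\ge l\}\longrightarrow\infty .
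\end{equation}
Below, ``bounded'' means bounded independently of $n$. Fix a diagram of each
$U_{i,n}$. The \emph{shape} of a non-core cell records the label of its slot, if
it has one, and the multiset of types of the terms whose heads lie in it. Passing
to a subsequence, we may assume that for each $i$ and each shape, the number of
cells of that shape in $U_{i,n}$ is bounded or tends to infinity. In the second
case the shape and its cells are called \emph{frequent} for $i$.

Let $\Tc_i$ be the set of types occurring in shapes frequent for $i$. The number
of terms of $U_{i,n}$ of each type in $\Tc_i$ tends to infinity, and the number of
other terms is bounded. Since $U_{i,n}$ is an atom, parts 3 and 4 of Lemma
\ref{seeds} show that $\Tc_i$ is sterile. In particular, all frequent cells are
rule cells. By \eqref{bad} and Lemma \ref{seeds}.1, the set
$\Tc_1\cup\dots\cup\Tc_s$ is fertile.

Put $V_i=\{i\}\times\Tc_i$ and $V=V_1\cup\dots\cup V_s$. The elements of $V$ are
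called \emph{species}, and a term of $U_{i,n}$ of type $\tau\in\Tc_i$ has species
$(i,\tau)$. A set of species is fertile or sterile if its set of types is. Thus
each $V_i$ is sterile and $V$ is fertile.

We identify $\Fc(V)$ with $\N_0^V\subset\R^V$. An element $R\in\Fc(V)$ is a
\emph{$k$-filling} if its head labels together with $k$ form a rule, and it is a
\emph{root} if its head labels form a root. We write a shape frequent for $i$ as
$(i,k,R)$, where $R\in\Fc(V_i)$ is a $k$-filling, and denote the set of these
shapes by $\Sc_i$.

For $v\in V_i$, let $\Sc(v)$ be the set of all $(i,k,R)\in\Sc_i$ such that $k$ is
a slot label of $v$. Every slot label $k$ of $v$ occurs in $\Sc(v)$, because the
number of slots of $U_{i,n}$ labelled $k$ tends to infinity. The species occurring
in the fillings of $\Sc(v)$ are the \emph{children} of $v$. This relation has no
cycles, since $V_i$ is sterile. For $\Omega\subset V$, let $D(\Omega)$ be the set
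of all proper descendants of members of $\Omega$.

We need three further notions.
\begin{itemize}
\item A \emph{change} $e$ consists of a shape $(i,k,R)\in\Sc_i$ and an arbitrary
$k$-filling $R'$. We put $\supp(e)=\supp(R')$ and $\delta(e)=R'-R$. We say that
$e$ is a change \emph{at} a set of shapes if its shape belongs to that set.

\item A \emph{loop} is a cyclic family $(v_j,e_j)$ with distinct species $v_j$,
where $e_j$ is a change at $\Sc(v_j)$ and $v_{j+1}\in\supp(e_j)$. A \emph{germ}
$w$ is a root or a loop. For a root $R$ we put $\supp(w)=\supp(R)$ and
$\delta(w)=R$. For a loop we put $\supp(w)=\bigcup_j\supp(e_j)$ and
$\delta(w)=\sum_j\delta(e_j)$. The germ is \emph{light} if $D(\supp(w))$ is
sterile.

\item A tuple $\boldsymbol\Omega=(\Omega_1,\dots,\Omega_s)$ of subsets of $V$ is
\emph{admissible} if $V_i\cup D(\Omega_i)$ is sterile for each $i$. A change at
$\Sc_i$ \emph{fits} $\boldsymbol\Omega$ if its support lies in $\Omega_i$.
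\end{itemize}
There are finitely many changes and germs, and $(\emptyset,\dots,\emptyset)$ is
admissible. Every fertile set $\Omega\subset V$ contains the support of a germ.
Indeed, if $\Omega$ supports no root, a cycle $k_j\to k_{j+1}$ gives
$k_j$-fillings $R_j'$ supported in $\Omega$ and species $v_{j+1}\in\supp(R'_j)$
with slot label $k_{j+1}$. Pair $R'_j$ with a shape in $\Sc(v_j)$ of label $k_j$,
and shorten the cycle until the $v_j$ are distinct.

The next lemma is the heart of the matter. Part 2 of its proof was suggested by
the principle that local conditions on a system force it to have only one fixed
point, as in the theorems of Gale and Nikaid\^o \cite{GN} and of Shih and Dong
\cite{SD}. Part 3 uses the price adjustment familiar from equilibrium theory.

\begin{lemma}\label{balance}
There are an admissible tuple $\boldsymbol\Omega$, changes $f_1,\dots,f_t$ that
fit $\boldsymbol\Omega$, and light germs $w_1,\dots,w_r$ with $r\ge1$ (repetition
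allowed) such that
\begin{equation}\label{bal}
\delta(f_1)+\dots+\delta(f_t)+\delta(w_1)+\dots+\delta(w_r)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Assume the contrary. By Motzkin's transposition theorem, for each admissible
$\boldsymbol\Omega$ there is a vector $c_{\boldsymbol\Omega}\in\R^V$ such that
$c_{\boldsymbol\Omega}\cdot\delta(w)>0$ for all light germs $w$ and
$c_{\boldsymbol\Omega}\cdot\delta(e)\ge0$ for all changes $e$ that fit
$\boldsymbol\Omega$. Let $\mathcal C$ be the convex hull of these finitely many
vectors. Then
\begin{equation}\label{pos}
c\cdot\delta(w)>0\qquad\text{for all $c\in\mathcal C$ and all light germs $w$.}
\end{equation}
For $\Hc\subset\Sc_1\cup\dots\cup\Sc_s$, let $V(\Hc)$ be the set of species
occurring in the fillings of $\Hc$. We call $\Hc$ \emph{hereditary} if
$\Sc(v)\subset\Hc$ for all $v\in V(\Hc)$.

\smallskip
1. \emph{There is an $\varepsilon>0$ with the following property. If
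$c\in\mathcal C$, $\Hc$ is hereditary and $V(\Hc)$ is fertile, then some change
$e$ at $\Hc$ satisfies $\supp(e)\subset V(\Hc)$ and
$c\cdot\delta(e)\le-\varepsilon$.}

Since $\mathcal C$ is compact and there are finitely many $\Hc$ and $e$, it
suffices to achieve $c\cdot\delta(e)<0$. We may assume that $\Hc$ is minimal among
the hereditary sets with $V(\Hc)$ fertile. The set
$\Hc'=\bigcup_{v\in V(\Hc)}\Sc(v)\subset\Hc$ is hereditary, and
$V(\Hc')=D(V(\Hc))$ is a proper subset of $V(\Hc)$. So $D(V(\Hc))$ is sterile, and
every germ with support in $V(\Hc)$ is light. Let $w$ be such a germ.

Regard $K\sqcup V(\Hc)$ as a family in $G$, each species standing for its head
label. Then $\delta(w)$ is a relation on this family. For small $\eta>0$, the
formal sum $\sum_{(i,k,R)\in\Hc}(k+R)-\eta\,\delta(w)$ is a nonnegative relation.
The labels of a circuit of this family form a circuit of $A\sqcup K$. So
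\eqref{dec} gives
\[
\sum_{(i,k,R)\in\Hc}(k+R)-\eta\,\delta(w)
=\sum_{k,R'}\lambda_{k,R'}(k+R')+\sum_{R''}\lambda_{R''}R''
\]
with nonnegative coefficients, where $R'$ runs over the $k$-fillings and $R''$
over the roots with support in $V(\Hc)$. For each $k$, the sum
$\sum_{R'}\lambda_{k,R'}$ is the number of shapes in $\Hc$ with label $k$.
Applying $c$ to the $V$-coordinates and using \eqref{pos}, we get
\[
\sum_{(i,k,R)\in\Hc}c\cdot R>\sum_{k,R'}\lambda_{k,R'}\,c\cdot R'.
\]
Hence $c\cdot R>c\cdot R'$ for some $(i,k,R)\in\Hc$ and some $k$-filling $R'$ with
support in $V(\Hc)$. This is the required change.

\smallskip
From here on, intervals are real intervals. Choose continuous functions
$\alpha,\beta,\gamma\colon\R\to[0,1]$ such that
\begin{itemize}
\item $\alpha=0$ on $[0,\frac34]$ and $\alpha(1)=1$,
\item $\beta=0$ on $[0,\frac14]$ and $\beta=1$ on $[\frac12,1]$,
\item $\gamma=0$ on $[0,\infty)$ and $\gamma=1$ on $(-\infty,-\varepsilon]$.
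\end{itemize}
For $x\in[0,1]^V$ and $c\in\mathcal C$ put
\begin{align*}
\omega_e(x,c)&=\gamma(c\cdot\delta(e))\prod_{u\in\supp(e)}\beta(x_u),\\
F_v(x,c)&=\prod_{u\text{ child of }v}\alpha(x_u)\
\prod_{e\text{ at }\Sc(v)}\bigl(1-\omega_e(x,c)\bigr),
\end{align*}
and $F=(F_v)_{v\in V}$. By part 1 we have
\begin{equation}\label{trigger}
\begin{gathered}
\text{if $\Hc$ is hereditary, $V(\Hc)$ is fertile and $x\ge\tfrac12$ on $V(\Hc)$,}\\
\text{then $\omega_e(x,c)=1$ for some change $e$ at $\Hc$,}
\end{gathered}
\end{equation}
where $e$ depends only on $\Hc$ and $c$.

\smallskip
2. \emph{For each $c\in\mathcal C$, the equation $x=F(x,c)$ has exactly one
solution in $[0,1]^V$.}

We drop $c$ from the notation and consider the equations $x=\lambda F(x)$ for
$\lambda\in[0,1]$. Let $x^0$ be a solution for $\lambda_0$. Let $\Omega$ be the
set of all $v$ such that $F_v$ does not vanish identically on any neighborhood of
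$x^0$. Then $x^0_v=0$ for $v\notin\Omega$. If $u$ is a child of some
$v\in\Omega$, then $x^0_u\ge\frac34$, and so $u\in\Omega$. Thus
$\Hc=\bigcup_{v\in\Omega}\Sc(v)$ is hereditary, $V(\Hc)=D(\Omega)$, and
$x^0\ge\frac34$ on $D(\Omega)$. If $D(\Omega)$ were fertile, then by
\eqref{trigger} some $F_v$ with $v\in\Omega$ would vanish near $x^0$. So
$D(\Omega)$ is sterile.

Define a directed graph on $\Omega$ by drawing $v\to u$ if there is a change $e$
at $\Sc(v)$ with $u\in\supp(e)\subset\Omega$ and $c\cdot\delta(e)\le0$. A directed
cycle would give a light loop $w$ with $c\cdot\delta(w)\le0$, contrary to
\eqref{pos}. So the graph is acyclic.

Let $v\in\Omega$. The changes with $R'=R$ show that $v\to u$ for each child $u$ of
$v$. Moreover, $\omega_e$ vanishes near $x^0$ if $c\cdot\delta(e)>0$ or
$\supp(e)\not\subset\Omega$. Hence, near $x^0$, the function $F_v$ depends only on
those $x_u$ with $v\to u$. For $v\notin\Omega$, it vanishes near $x^0$. On every
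sufficiently small box around $x^0$, relatively open in $[0,1]^V$, the system
$x=\lambda F(x)$ can therefore be solved by successive substitution. By
continuity, it has exactly one solution in that box for all $\lambda$ close to
$\lambda_0$.

So the solutions for $\lambda_0$ are isolated, and hence finite in number. Choose
disjoint boxes around them. By compactness, all solutions for $\lambda$ close to
$\lambda_0$ lie in these boxes. The number of solutions is thus a locally constant
function of $\lambda\in[0,1]$. For $\lambda=0$ it equals $1$.

\smallskip
3. For $c\in\mathcal C$ and $x^1,\dots,x^s\in[0,1]^V$ put
\[
\lambda_i=\prod_{e\text{ at }\Sc_i}\bigl(1-\omega_e(x^i,c)\bigr)
\qquad\text{and}\qquad
\theta=\sum_{i=1}^s\ \sum_{e\text{ at }\Sc_i}\omega_e(x^i,c)\,\delta(e).
\]
We define a continuous self-map of $\mathcal C\times([0,1]^V)^s$. It replaces $c$
by the point of $\mathcal C$ nearest to $c+\theta$. It replaces $x^i_v$ by $1$ if
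$v\in V_i$, and by $\lambda_iF_v(x^i,c)$ if $v\notin V_i$. By Brouwer's theorem
there is a fixed point $(c,x^1,\dots,x^s)$. The nearest point condition gives
\begin{equation}\label{near}
c'\cdot\theta\le c\cdot\theta\qquad\text{for all }c'\in\mathcal C .
\end{equation}

Put $\Omega_i=\{v\mid x^i_v>0\}\supset V_i$. We claim that
$\boldsymbol\Omega=(\Omega_1,\dots,\Omega_s)$ is admissible. If $\lambda_i=0$,
then $\Omega_i=V_i$, and $V_i\cup D(\Omega_i)=V_i$ is sterile. Let $\lambda_i>0$.
Every child $u$ of a member of $\Omega_i$ has $x^i_u>\frac34$. Hence
$\Hc=\Sc_i\cup\bigcup_{v\in\Omega_i\setminus V_i}\Sc(v)$ is hereditary,
$V(\Hc)=V_i\cup D(\Omega_i)$, and $x^i>\frac34$ on $V(\Hc)$. No change $e$ at
$\Hc$ has $\omega_e(x^i,c)=1$, because $\lambda_i>0$ and $F_v(x^i,c)>0$ for
$v\in\Omega_i\setminus V_i$. By \eqref{trigger}, $V(\Hc)$ is sterile. This proves
the claim.

Every change $e$ with a positive coefficient in $\theta$ fits $\boldsymbol\Omega$
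and satisfies $c\cdot\delta(e)<0$. By \eqref{near},
$c\cdot\theta\ge c_{\boldsymbol\Omega}\cdot\theta\ge0$. It follows that
\begin{equation}\label{zero}
\omega_e(x^i,c)=0\qquad\text{for all $i$ and all changes $e$ at $\Sc_i$.}
\end{equation}
Hence $\lambda_i=1$, and $F_v(x^i,c)=1=x^i_v$ for $v\in V_i$. So every $x^i$
solves $x=F(x,c)$. By part 2, $x^1=\dots=x^s$, and so all coordinates of this
vector equal $1$. Since $V$ is fertile, \eqref{trigger} with
$\Hc=\Sc_1\cup\dots\cup\Sc_s$ contradicts \eqref{zero}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{medium}}]
We keep assumption \eqref{bad} and take the data of Lemma \ref{balance}. Repeating
all changes and germs $l$ times, we may assume $r\ge l$. Let $E$ be the list
consisting of $f_1,\dots,f_t$ and of all changes in the loops among
$w_1,\dots,w_r$, with repetitions. For $e\in E$, let $(i_e,k_e,R_e)$ be its shape
and $R'_e$ its new filling. Then \eqref{bal} reads
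\begin{equation}\label{supply}
\sum_{e\in E}R_e=\sum_{e\in E}R'_e+\sum_{w_\nu\text{ a root}}\delta(w_\nu).
\end{equation}
These data do not depend on $n$. We now carry out the changes in $B_n$.

\smallskip
1. In the diagram of $U_{i,n}$, say that a cell $C'$ is \emph{directly below} a
cell $C$ if $C'$ contains a slot of a term whose head lies in $C$. Let
\emph{below} be the transitive closure of this relation. A rule cell is directly
below exactly one cell, and the core is directly below at most $2M$ cells. Since
$\Tc_i$ is sterile, a list of frequent cells, each directly below the previous
one, has distinct slot labels. So it has at most $|K|$ members.

Call a cell \emph{regular} if it and all cells below it are frequent. The number
of cells that are not frequent, the core included, is bounded. Every cell that is
not regular is reached from one of these by going up at most $|K|$ times. So the
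number of cells that are not regular is bounded.

Let $C$ be a regular cell with slot label $k$. Each term $g$ whose head lies in
$C$ forms, together with all its descendants, a \emph{tree} with \emph{top} $g$.
These trees are disjoint, and we call their union the \emph{branch} of $C$. As all
cells have sum zero, the branch has sum $-k$, and the tree with top $g$ has sum
$a(g)$. If the top of a tree has species $v$, then its other terms have species in
$D(\{v\})$.

For large $n$ we can choose, for each $e\in E$, a regular cell of $U_{i_e,n}$ with
the shape of $e$, in such a way that the branches are pairwise disjoint. Indeed,
two branches meet only if their cells are equal or one is below the other, and a
regular cell is below at most $|K|$ regular cells. Take $m$ candidate cells for
each $e$. Then only $O(m)$ pairs of candidates conflict. They exclude
$O(m^{|E|-1})$ of the $m^{|E|}$ choices, so a choice remains when $m$ is large.

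\smallskip
2. Remove the chosen branches from the atoms $U_{i,n}$ and split them into trees.
By \eqref{supply}, we can distribute all these trees as follows. Each $e\in E$
receives trees whose tops have the species listed in $R'_e$; their total sum is
$-k_e$. Each root $w_\nu$ receives trees whose tops have the species listed in
$w_\nu$; together they form a nontrivial zero-sum sequence $W_\nu$.

If $e$ is one of $f_1,\dots,f_t$, put the trees received by $e$ into what is left
of $U_{i_e,n}$.

Let $w_\nu=(v_j,e_j)_j$ be a loop. For each $j$, choose among the trees received
by $e_{j-1}$ one whose top has species $v_j$. This tree comes from
$U_{i_{e_j},n}$, and its top has a slot labelled $k_{e_j}$. Cut off the branch of
the cell containing that slot, and return this branch to $U_{i_{e_j},n}$. Let
$W_\nu$ be what remains of all the trees received by the changes of the loop. It
is nontrivial, and its sum is $\sum_j(-k_{e_j})-\sum_j(-k_{e_j})=0$.

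Each branch removed from an atom $U_{i,n}$ has now been replaced by a sequence
with the same sum. So $U_{i,n}$ has become a zero-sum sequence $U'_i$, and
\[
B_n=U'_1\cdots U'_s\,W_1\cdots W_r .
\]
The number of tops is bounded. Hence all but a bounded number of terms of $U'_i$
have species in $V_i\cup D(\Omega_i)$, and all but a bounded number of terms of
$W_\nu$ have species in $D(\supp(w_\nu))$. These sets are sterile. By Lemma
\ref{seeds}.1, all $\max\LL(U'_i)$ and $\max\LL(W_\nu)$ are bounded. Thus $B_n$
has a factorization whose length is bounded and at least $r\ge l$. This
contradicts \eqref{bad}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} and Corollary \ref{cor}}]
The implication (a) $\Rightarrow$ (b) was noted in Section \ref{2}. The
implication (b) $\Rightarrow$ (c) follows from Lemma \ref{transfer} and
Proposition \ref{gap}, and (c) $\Rightarrow$ (d) is Proposition \ref{ctod}.

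Assume (d), and apply Sections \ref{4} and \ref{5} with $G_0=G_P$. Let $l$ be as
in Proposition \ref{long}, and let $N\ge l$ be as in Proposition \ref{medium}. We
show, by induction on the number of terms of $B\in\B(G_P)$, that any two
factorizations of $B$ are joined by an $N$-chain.

By the induction hypothesis, this holds for two factorizations with a common atom.
By Proposition \ref{long}, it then holds for any two factorizations of length at
least $l$. It also holds for any two factorizations of length at most $N$, since
their distance is at most $N$. Either all factorizations of $B$ belong to one of
these two families, or Proposition \ref{medium} provides a factorization belonging
to both. This completes the induction. By Lemma \ref{transfer},
$\mathsf c(H)\le\max\{N,2\}$, which proves (a).

Finally, by Lemma \ref{transfer} and Proposition \ref{gap}, each hypothesis of
Corollary \ref{cor} implies (c), and hence (a).
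\end{proof}

\end{document}
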